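# One Algorithm for Rational Verification and Cooperative Synthesis in Weighted Reachability Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruyère, Grandmont and Raskin studied the complexity of rational verification and synthesis in weighted reachability games, where the environment answers the system with a Pareto-optimal play or with a Nash equilibrium. We give a simpler proof of their six completeness results. The upper bounds come from one algorithm, and the lower bounds from two small gadgets. We also revisit their bounds for non-cooperative Nash synthesis. With a one-player environment, we show that this problem is NP-complete. This improves their EXPTIME bound, and it shows that the PSPACE-hardness they state is false unless NP = PSPACE.

## 1 Introduction

A reactive system often interacts with agents that pursue goals of their own. It is then enough for the system to be correct when these agents behave rationally. *Rational verification* checks this property for a given system, and *rational synthesis* looks for a system that has it.

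Bruyère, Grandmont and Raskin [7] studied both questions when each goal is to reach a target set at the least cost. They state two main theorems, one for Pareto-optimal (PO) responses and one for Nash equilibria (NE). Table 1 lists the six completeness results of these theorems.

**Table 1.** The completeness results of [7], all reproved here.

| | Verification | Universal verification | Cooperative synthesis |
|---|---|---|---|
| **PO** | $\Pi_2^{\mathsf P}$-complete | PSPACE-complete | PSPACE-complete |
| **NE** | coNP-complete | coNP-complete | NP-complete |

**Technical Contributions.** The upper bounds of Table 1 are obtained in [7] by five algorithms. They use Parikh automata, a recursive procedure for Boolean combinations of bounded safety objectives, and earlier results on NE outcomes and game values. We simplify this in three ways.

1. We treat a PO play as an equilibrium outcome for one player whose preference is a partial order. Each lemma is then proved once for both rows of the table.
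2. We count the moves that a deviating player needs to force an improvement. A short argument bounds this number polynomially. Plain minimax search then replaces the recursive procedure and its case analysis.
3. We examine a play only where it first meets a pair (vertex, set of visited targets). Between two such points, edge counts suffice. This gives one certificate for all six problems.

The resulting proof of the upper bounds imports only Euler's theorem on directed multigraphs. A single reduction gives the three PO lower bounds.

We prove the PO theorem of [7] in full. We prove every clause of the NE theorem except one: the PSPACE-hardness of non-cooperative synthesis with a one-player environment. We show that this problem is NP-complete, so that clause is equivalent to NP = PSPACE. Remark 12 gives a counterexample to the published reduction.

**Related Work.** Rational synthesis was introduced in [12, 15], and its complexity for qualitative objectives was studied in [9]. Rational verification is treated in [2] for equilibria and in [8] for PO responses. Non-cooperative PO synthesis, which is not part of the two theorems, is the subject of [4].

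The closest work is [7]. We keep its plan of guessing a lasso in portions and checking deviations, its use of cycle removal, and its observation that early deviations are the most dangerous. Our QBF, partition and countdown reductions are adapted from it. Our SAT reduction is standard, in the style of [9].

Describing equilibrium outcomes through punishment is classical: see [3] for reachability, and [1, 6] for general preferences. Polynomial bounds on the duration of a game are used in [11] for several unweighted targets, and in [5] for one target with several weights. Encoding a path by its edge counts is the idea behind NP algorithms for Parikh images [16, 10]. We apply it directly.

**Structure of the Paper.** Sections 2 and 3 contain the definitions and the statements. Section 4 proves the upper bounds of Table 1, and Section 5 treats non-cooperative Nash synthesis. Section 6 concludes. The product with a Mealy machine and the lower bounds of Table 1 are in the appendices.

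## 2 Background

**Arenas and Plays.** An *arena* is a finite directed graph $(V,E)$ in which every vertex has a successor, with an initial vertex $v_0$ and a partition of $V$ into sets $V_j$, one for each player $j$. A *play* is an infinite path from $v_0$, and a *history* is a finite one. We write $g\sqsubseteq h$ when the history $g$ is a prefix of $h$. A *sink* is a vertex whose only edge is a loop.

**Reachability Games.** A *reachability game* equips an arena with target sets $T_0,\dots,T_t\subseteq V$ and weight functions $w_0,\dots,w_t\colon E\to\mathbb N$. All numbers are written in binary.

For a history $h$, let $\mathsf{Visit}(h)$ be the set of indices $i$ such that $h$ visits $T_i$. Let $a_i(h)$ be the $w_i$-weight of $h$ up to its first visit to $T_i$, or of all of $h$ if there is no such visit. We set $\mathsf{cost}_i(h)=a_i(h)$ if $i\in\mathsf{Visit}(h)$, and $\mathsf{cost}_i(h)=\infty$ otherwise. We write $a(h)$ and $\mathsf{cost}(h)$ for the corresponding tuples. Along a play $\pi$, the costs of the prefixes are nonincreasing and eventually constant. Their final value is $\mathsf{cost}(\pi)$.

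**Strategies and Mealy Machines.** A *strategy* $\sigma_j$ chooses a successor after each history ending in $V_j$. A play or history is *consistent* with $\sigma_j$ if it follows these choices. A *profile* has one strategy per player, and its *outcome* is the play consistent with all of them.

A *Mealy machine* for player 0 has a finite set $M$ of memory states, an initial state $m_0$, nonempty update sets $\delta(m,v)\subseteq M$, and nonempty sets $\tau(m,v)$ of successors of each $v\in V_0$. A strategy $\sigma_0$ is *compatible* with it if there is a map $h\mapsto m_h$ with $m_\varepsilon=m_0$ such that, for every history $hv$, we have $m_{hv}\in\delta(m_h,v)$, and $\sigma_0(hv)\in\tau(m_h,v)$ when $v\in V_0$. The machine is *deterministic* if all these sets are singletons.

## 3 Studied Problems

Player 0, the system, announces a strategy $\sigma_0$. The other players form the environment.

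We give each player $j$ a set $I_j$ of cost indices, with $I_0=\{0\}$. For cost tuples $p,q$, we write $q<_jp$ if $q_i\le p_i$ for all $i\in I_j$, with at least one strict inequality. A play $\pi$ is *$\sigma_0$-rational* if it is the outcome of a profile containing $\sigma_0$ in which no player $j\ne0$ can obtain a cost $<_j\mathsf{cost}(\pi)$ by changing only his own strategy. It is *rational* if it is $\sigma_0$-rational for some $\sigma_0$.

**Nash Equilibria.** In the NE setting, the environment consists of players $1,\dots,t$, and $I_j=\{j\}$. The $\sigma_0$-rational plays are, by definition, the outcomes of the $\sigma_0$-fixed NEs of [7].

**Pareto-Optimality.** In the PO setting, the environment is player 1 alone, and $I_1=\{1,\dots,t\}$. This player can produce any play consistent with $\sigma_0$. So the $\sigma_0$-rational plays are the consistent plays of $<_1$-minimal cost, that is, the $\sigma_0$-fixed PO plays of [7].

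**Rational Verification and Synthesis.** Each problem has two names, the first for the PO setting and the second for the NE setting.

**Problem 1.** The input is a game, a Mealy machine and a threshold $c\in\mathbb N$.

- *Universal non-cooperative verification* (UNCPV, UNCNV): for every compatible $\sigma_0$, do all $\sigma_0$-rational plays have $\mathsf{cost}_0\le c$?
- *Non-cooperative verification* (NCPV, NCNV): the same question when only one strategy is compatible. We may then assume that the machine is deterministic, by keeping one element of each set.

**Problem 2.** The input is a game and a threshold $c\in\mathbb N$.

- *Cooperative synthesis* (CPS, CNS): does some rational play have $\mathsf{cost}_0\le c$?
- *Non-cooperative synthesis*, in the NE setting only (NCNS): is there a strategy $\sigma_0$, called a *solution*, such that all $\sigma_0$-rational plays have $\mathsf{cost}_0\le c$?

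**Example 3.** Let $t=2$, and let player 1 choose at $v_0$ between two plays, of costs $(0,1,2)$ and $(5,2,1)$. Only the first is rational in the NE setting, while both are rational in the PO setting. For $c=0$, the answer is yes for NCNV and CPS, and no for NCPV.

**Main Results.**

**Theorem 4** ([7]).

- (a) NCPV is $\Pi_2^{\mathsf P}$-complete.
- (b) UNCPV is PSPACE-complete.
- (c) CPS is PSPACE-complete.

**Theorem 5** ([7], with the one-player case of (d) corrected).

- (a) NCNV is coNP-complete.
- (b) UNCNV is coNP-complete.
- (c) CNS is NP-complete.
- (d) NCNS is EXPTIME-hard with a two-player environment. With a one-player environment it is NP-complete, and in particular in EXPTIME.

## 4 Pareto-Optimality and Nash Equilibria

In this section we prove the six upper bounds of Table 1. For verification, we first replace the game by its product with the Mealy machine (Appendix A). In the product, player 0 is unrestricted, and he has no choices if the machine is deterministic. Cooperative synthesis and the complements of the verification problems are then cases of one problem.

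**Problem 6.** Given a game, $c\in\mathbb N$ and ${\sim}\in\{\le,>\}$, is there a rational play $\pi$ with $\mathsf{cost}_0(\pi)\sim c$?

The *state* of a history $h$ ending in $v$ is $\mathsf{st}(h)=(v,\mathsf{Visit}(h))$. Since the second component only grows, a play meets at most
$$N=(t+2)|V|$$
states. The *state graph* has an edge from $(v,F)$ to $(v',F\cup\{i\mid v'\in T_i\})$ for each $(v,v')\in E$. The $i$-th weight of this edge is $0$ if $i\in F$, and $w_i(v,v')$ otherwise. Histories correspond to the paths of this graph from $\mathsf{st}(v_0)$, and $a(h)$ is the weight of the path.

Suppose that $g\sqsubseteq g'$ have the same state, and let $\Delta=a(g')-a(g)\in\mathbb N^{t+1}$. Then every continuation $\rho$, whether empty, finite or infinite, satisfies
$$\mathsf{cost}(g'\rho)=\mathsf{cost}(g\rho)+\Delta. \tag{1}$$

### 4.1 Particular Zero-sum Games

Fix a player $j$ and a cost tuple $p$. The *rank* $r_j^p(h)$ is the least $k$ such that, from $h$, player $j$ can force a history of cost $<_jp$ within $k$ moves against all other players. It is $\infty$ if there is no such $k$. Increasing $p$ cannot increase a rank.

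The rank of $h$ is $0$ if $\mathsf{cost}(h)<_jp$. Otherwise it is $1+\min_v r_j^p(hv)$ if $j$ moves after $h$, and $1+\max_v r_j^p(hv)$ if another player does.

From a finite rank, player $j$ can force a play of cost $<_jp$. From an infinite rank, the other players can keep the rank infinite forever. The resulting play does not have cost $<_jp$, because its cost is that of one of its prefixes.

**Lemma 7.** Let $g,g',\Delta$ be as in (1).

- (a) $r_j^p(g\rho)=r_j^{p+\Delta}(g'\rho)$ for every finite continuation $\rho$.
- (b) $r_j^p(g)\le r_j^p(g')$.
- (c) Every finite rank is less than $N$.

*Proof.* Item (a) follows from (1), since $q<_jp$ if and only if $q+\Delta<_jp+\Delta$. For (b), we have $r_j^p(g)=r_j^{p+\Delta}(g')\le r_j^p(g')$. For (c), a history of finite rank $k$ can be extended move by move through the ranks $k-1,\dots,0$. By (b), these $k+1$ histories have distinct states. ∎

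**Proposition 8.** Given $j$, $p$, $\mathsf{st}(h)$ and $a(h)$, deciding whether $r_j^p(h)=\infty$ is

- (a) in PSPACE;
- (b) in coNP if player $j$ is the only one with choices;
- (c) in P if $I_j=\{j\}$. In this case there is a polynomial-time computable function $\mathsf{val}_j$ such that the rank is finite if and only if $a_j(h)+\mathsf{val}_j(\mathsf{st}(h))<p_j$.

*Proof.* By Lemma 7(c), only the next $N$ moves matter. For (a), evaluate the game tree of depth $N$ by depth-first search. For (b), a finite rank is certified by one continuation of at most $N$ moves.

For (c), let $u_k(v)$ be the least weight bound with which $j$ can force a visit to $T_j$ from $v$ within $k$ moves. We have $u_k=0$ on $T_j$. Outside $T_j$, we have $u_0(v)=\infty$, and $u_{k+1}(v)$ is the minimum (if $v\in V_j$) or the maximum (otherwise) of $w_j(v,v')+u_k(v')$ over the successors $v'$. Take $\mathsf{val}_j(v,F)=0$ if $j\in F$, and $\mathsf{val}_j(v,F)=u_N(v)$ otherwise. ∎

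### 4.2 Rationality Check

A history $h$ is *$p$-safe* if $r_j^p(h)=\infty$ for every player $j\ne0$. It is *fresh* if none of its proper prefixes has the same state. By Lemma 7(b), all prefixes of a play or history are $p$-safe as soon as the fresh ones are.

**Lemma 9.** A play $\pi$ of cost $p$ is rational if and only if all its prefixes are $p$-safe.

*Proof.* Suppose that a prefix $h$ has finite rank for a player $j\neq0$. In any profile with outcome $\pi$, this player can follow $\pi$ up to $h$ and then force a cost $<_jp$. So $\pi$ is not rational.

Conversely, suppose that all prefixes are $p$-safe, and let all players follow $\pi$. If a player $j\ne0$ is the first to leave $\pi$, he moves from a history where $r_j^p$ is infinite, so it is still infinite after his move. From then on, let the other players, including player 0, keep it infinite. In this profile, no player of the environment has a profitable deviation. ∎

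### 4.3 Existence of Lassos

A *witness* is a history $h$ such that $h$ is not fresh, $\mathsf{cost}_0(h)\sim c$, and all prefixes of $h$ are $\mathsf{cost}(h)$-safe.

**Lemma 10.** The answer to Problem 6 is yes if and only if there is a witness with at most $B=2N(c+2)$ edges.

*Proof.* Write a witness as $h=f\nu$, where $f$ is a proper prefix with the same state as $h$. The lasso $f\nu^\omega$ has the same cost and the same fresh prefixes as $h$. It is therefore rational by Lemma 9.

Conversely, by Lemma 9, every long enough prefix of a rational play with $\mathsf{cost}_0\sim c$ is a witness. Take a shortest witness $h=f\nu$, and suppose that it has more than $B$ edges. Label each proper prefix $g$ by $(\mathsf{st}(g),\min(a_0(g),c+1))$. There are at most $N(c+2)$ labels, so three of these prefixes share a label. Two of them, $g\sqsubset g'$, satisfy $g'\sqsubseteq f$ or $f\sqsubseteq g$.

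Write $h=g'\rho$ and let $h'=g\rho$. By (1), $\mathsf{cost}(h)=\mathsf{cost}(h')+\Delta$. We check that $h'$ is a witness, which contradicts the choice of $h$.

- It is not fresh: $f$, or its shortened version, is a proper prefix with the same state.
- Since the labels agree, either $\Delta_0=0$, or $a_0(g)>c$ and both $h$ and $h'$ have $\mathsf{cost}_0>c$. In both cases $\mathsf{cost}_0(h')\sim c$.
- The prefixes of $g$ are $\mathsf{cost}(h')$-safe because $\mathsf{cost}(h')\le\mathsf{cost}(h)$. The longer prefixes of $h'$ are $\mathsf{cost}(h')$-safe by Lemma 7(a). ∎

### 4.4 Upper Bounds

We use Euler's theorem in the following form. A nonempty multiset of edges can be ordered into a path from $s$ to $s'$ if and only if adding one edge from $s'$ to $s$ gives a multigraph that is connected, ignoring isolated vertices, and has equal in-degree and out-degree at each vertex. This can be tested in polynomial time when multiplicities are written in binary.

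*Proof of the upper bounds in Theorems 4 and 5(a)–(c).* We solve Problem 6 as follows.

1. Guess distinct states $s_1,\dots,s_m$ with $m\le N$ and $s_1=\mathsf{st}(v_0)$, and a state $s_{m+1}$ among them. For each $k\le m$, guess a multiplicity in $\{0,\dots,B\}$ for every edge of the state graph whose source is in $\{s_1,\dots,s_k\}$. Check that these edges form a nonempty path from $s_k$ to $s_{k+1}$.
2. Let $g_k$ be the concatenation of the first $k-1$ paths, and let $h=g_{m+1}$. From the multiplicities, compute every $a(g_k)$ and $p=\mathsf{cost}(h)$. Check that $p_0\sim c$.
3. Check that $g_1,\dots,g_m$ are $p$-safe.

The fresh prefixes of $h$ are exactly $g_1,\dots,g_m$. So if all checks succeed, $h$ is a witness, and the first paragraph of the proof of Lemma 10 gives the required play. Conversely, cutting the witness of Lemma 10 at its fresh prefixes gives a successful guess.

Steps 1 and 2 take nondeterministic polynomial time, and Step 3 makes polynomially many calls to Proposition 8. Problem 6 is thus

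- in PSPACE in the PO setting, which covers CPS and UNCPV;
- in $\mathsf{NP}^{\mathsf{coNP}}=\Sigma_2^{\mathsf P}$ in the PO setting when player 0 has no choices, which covers NCPV;
- in NP in the NE setting, which covers CNS, NCNV and UNCNV. ∎

## 5 Non-Cooperative Nash Synthesis

We now prove Theorem 5(d).

### 5.1 One-Player Environments

Let $t=1$, and let $d(\sigma_0)$ be the least $\mathsf{cost}_1$ of a play consistent with $\sigma_0$. The $\sigma_0$-rational plays are the consistent plays that attain it. The cost of player 0 thus matters only at one value of $\mathsf{cost}_1$. This lets us compare histories lexicographically and keep one worst case per state.

**Theorem 11.** NCNS with a one-player environment is NP-complete.

*Proof.* By Proposition 8(c), player 0 can force $\mathsf{cost}_0\le c$ from a history $g$ if and only if $a_0(g)+\mathsf{val}_0(\mathsf{st}(g))\le c$. If this holds for $g=v_0$, we accept. Otherwise every solution has $d(\sigma_0)<\infty$, since $d(\sigma_0)=\infty$ makes all consistent plays $\sigma_0$-rational.

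The *configuration* of $g$ is $(s,x,y)=(\mathsf{st}(g),\min(a_0(g),c+1),a_1(g))$. An edge of the state graph from $s$ to $s'$ with weights $(e_0,e_1)$ leads to the *successor* $(s',\min(x+e_0,c+1),y+e_1)$. We write $(s,x,y)\succeq(s,x',y')$ if $y>y'$, or if $y=y'$ and $x\le x'$. This order is total for each $s$, and it is preserved when both sides take the same edge.

A *certificate* has two parts. The first is a history $h$ with fewer than $N$ edges that ends at its first visit to $T_1$. Let $d=\mathsf{cost}_1(h)$. The second is a set $\Gamma$ of configurations with $x\le c+1$ and $y\le d$, at most one per state. A configuration is *covered* if it has $y>d$ or is $\succeq$ a member of $\Gamma$. We require the following.

- (i) The configurations of all prefixes of $h$ are covered.
- (ii) If $((v,F),x,y)\in\Gamma$ and $1\notin F$, then some successor (if $v\in V_0$) or every successor (if $v\in V_1$) is covered.
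- (iii) If $((v,F),x,y)\in\Gamma$ and $1\in F$, then $y=d$ and $x+\mathsf{val}_0(v,F)\le c$.

There are at most $4|V|$ states, so a certificate can be guessed and checked in polynomial time.

*A certificate gives a solution.* By the definition of $\succeq$ and its preservation along edges, (ii) and (iii) extend from $\Gamma$ to all covered configurations with $y\le d$. Let player 0 follow $h$ as long as the play does. Off $h$, as long as $y\le d$ and $T_1$ is unvisited, let him move to a covered successor. If $T_1$ is reached with $y\le d$, the configuration is covered, and by (iii) he can then force $\mathsf{cost}_0\le c$. Since $h$ is consistent with this strategy $\sigma_0$, every $\sigma_0$-rational play has $\mathsf{cost}_1\le d$, and hence $\mathsf{cost}_0\le c$.

*A solution gives a certificate.* Choose a solution $\sigma_0$ and a consistent history $h$ with $\mathsf{cost}_1(h)=d(\sigma_0)=:d$, with $h$ as short as possible over all such pairs.

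Suppose that two prefixes $g\sqsubset g'$ of $h$ have the same state. Define $\sigma_0'(g\rho)=\sigma_0(g'\rho)$, and let $\sigma_0'=\sigma_0$ on histories that do not extend $g$. By (1), $d(\sigma'_0)=d-\Delta_1$, and this value is attained by the shortened $h$. So every $\sigma_0'$-rational play is a $\sigma_0$-rational play, possibly shortened, and has $\mathsf{cost}_0\le c$. This contradicts minimality. Hence $h$ has fewer than $N$ edges.

For each state, put in $\Gamma$ the least configuration with $y\le d$ of a history consistent with $\sigma_0$, if there is one. All consistent histories then have covered configurations, which gives (i) and (ii). A consistent history that visits $T_1$ with $y\le d$ has $y=d$, and all consistent plays extending it are $\sigma_0$-rational. So $\sigma_0$ forces $\mathsf{cost}_0\le c$ from it, which gives (iii).

*Hardness.* Given natural numbers $b_1,\dots,b_n$ of sum $2S$, it is NP-complete to decide whether some of them sum to $S$ [14]. Let player 1 choose at $v_0$ between an edge of weight $(0,S+1)$ to a sink $L$ and an edge of weight $(0,0)$ into a chain. At step $k$ of the chain, player 0 picks a branch of weight $(b_k,0)$ or $(0,b_k)$. The chain ends in a sink $R$. Let $T_0=\{R\}$, $T_1=\{L,R\}$ and $c=S$.

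A strategy is a solution if and only if its play to $R$ has $\mathsf{cost}_1\le S$ and $\mathsf{cost}_0\le S$. These costs sum to $2S$, so this means that both equal $S$. ∎

**Remark 12.** The PSPACE-hardness proof in [7, Appendix F.1] starts from a subset-sum game. It shows that the rational plays of a solution have the required sum, but the reduction needs this for all consistent plays. Consider the false instance
$$\forall P_1\in\{0,2\}\ \exists P_2\in\{1,2\}:\ P_1+P_2=2.$$
In the game built from it, $c=2$, player 1 has an outside option of cost 3, and the choices $P_1,P_2$ give the costs $(4-P_1-P_2,\;P_1+P_2)$. If player 0 always picks $P_2=2$, the only rational response is $P_1=0$, with $\mathsf{cost}_0=2$. The game therefore has a solution.

### 5.2 Reduction for Two-Player Environments

A *countdown game* consists of a finite graph whose edges $(s,d,s')$ carry positive integer durations $d$, an initial vertex, and an integer $c\ge1$. In each round, player 0 announces the duration of some edge leaving the current vertex, and player 1 picks such an edge with that duration. Player 0 wins if the total duration ever equals $c$. Deciding the winner is EXPTIME-complete [13]. By adding loops of duration $c+1$, we may assume that every vertex has an outgoing edge.

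**Theorem 13.** NCNS with a two-player environment is EXPTIME-hard.

*Proof.* We use a lighter form of the reduction in [7]. All weights not mentioned are zero.

- At $v_0$, player 2 either starts the countdown game or goes to a sink $D$ with $w_2=c-1$.
- At $s$, player 0 announces $d$ by moving to $(s,d)$ with $w_0=d$.
- At $(s,d)$, player 1 either goes to $D$, or picks an edge $(s,d,s')$ and moves to $s'$ with $w_2=d$.

Let $T_0=T_2=\{D\}$, let $T_1$ contain all vertices, and keep the threshold $c$.

The play $v_0D^\omega$ has $\mathsf{cost}_0=0$. Player 1 is indifferent, so any other play consistent with $\sigma_0$ is $\sigma_0$-rational if and only if $\mathsf{cost}_2<c$. A play that exits at $(s,d)$, after earlier rounds of total duration $k$, has $\mathsf{cost}_2=k$ and $\mathsf{cost}_0=k+d$. Thus $\sigma_0$ is a solution if and only if it never allows $k<c<k+d$. As durations are positive, this says that $\sigma_0$ wins the countdown game. ∎

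## 6 Conclusion

Identity (1) bounds the duration of a profitable deviation, the number of prefixes to check, and the length of a witness. The six problems of Table 1 therefore share one algorithm, and their complexities differ only through the test of Proposition 8. We also showed that NCNS is NP-complete for one-player environments. Our arguments do not settle its decidability for larger environments.

## A Product Game

We use a variant of the product in [2, 7]. It has vertices $(v,m)$, owned by player 0, and vertices $(v,m,m')$, owned by the owner of $v$. It starts at $(v_0,m_0)$, and its targets are the sets $T_i\times M$. Its edges are:

- $(v,m)\to(v,m,m')$ for $m'\in\delta(m,v)$, with zero weights;
- $(v,m,m')\to(v',m')$ for $(v,v')\in E$, with the weights of $(v,v')$, provided that $v'\in\tau(m,v)$ when $v\in V_0$.

The product has polynomial size, and player 0 has no choices in it if the machine is deterministic.

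A compatible strategy, together with its map $h\mapsto m_h$, gives a strategy of player 0 in the product. Conversely, a strategy in the product defines such a pair on the projections of its consistent histories. The pair extends to all histories because the sets $\delta(m,v)$ and $\tau(m,v)$ are nonempty.

In both directions, projection is a cost-preserving bijection between the consistent plays, and it preserves the choices of each player of the environment. Being $\sigma_0$-rational depends only on these data, so it is preserved too.

## B Lower Bounds

In both reductions, all weights and the threshold $c$ are zero. The Mealy machine has one state and allows every move.

The *chain* of a CNF formula $\varphi$ has, for each variable $z$ in order, a choice vertex with successors $z$ and $\neg z$. Both lead to the next choice vertex, or to a sink $e$ after the last variable. We view each clause as the set of its literal vertices. We also add a second sink $s$. Every play will end in $e$ or in $s$.

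*Proof of the lower bounds in Theorem 4.* Let
$$\Phi=\forall x_1\dots\forall x_n\,Q_1y_1\dots Q_my_m\,\varphi,$$
with $n,m\ge1$ and $\varphi$ in CNF. Deciding whether $\Phi$ is true is PSPACE-complete, and it is $\Pi_2^{\mathsf P}$-complete when all $Q_k$ are existential [17].

Take the chain of $\varphi$, and add edges from $x_n$ and $\neg x_n$ to $s$. Player 0 owns the choice vertices of the universal variables $y_k$, and player 1 owns all other vertices. The targets of player 1 are $\{e\}$, the sets $\{x_k\}$ and $\{\neg x_k\}$ for $k\le n$, and the set $C\cup\{s\}$ for each clause $C$.

For a valuation $\alpha$ of the $x_k$, let $\pi_\alpha$ be the play that follows $\alpha$ and then goes to $s$. It is consistent with every $\sigma_0$. A play visits a strict superset of the targets of player 1 visited by $\pi_\alpha$ if and only if it follows $\alpha$, ends in $e$, and satisfies all clauses. So $\pi_\alpha$ is rational if and only if player 0 can force $\varphi$ to be false after $\alpha$. Hence $\Phi$ is false if and only if some rational play ends in $s$.

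Taking $T_0=\{s\}$ shows that CPS is PSPACE-hard, and taking $T_0=\{e\}$ shows that UNCPV is PSPACE-hard. When all $Q_k$ are existential, player 0 owns no vertex and the machine is deterministic. The choice $T_0=\{e\}$ then shows that NCPV is $\Pi_2^{\mathsf P}$-hard. ∎

*Proof of the lower bounds in Theorem 5(a)–(c).* We reduce from the satisfiability of $\varphi=C_1\wedge\dots\wedge C_t$, which is NP-complete [14]. Give the chain of $\varphi$ and both sinks to player 1. Just before $e$, insert a path $u_1\dots u_t$, where $u_j$ belongs to player $j$ and also has an edge to $s$. Let $T_j=C_j\cup\{s\}$.

Consider a play ending in $e$. If its valuation satisfies $\varphi$, every player of the environment has cost $0$, so the play is rational. If it falsifies $C_j$, player $j$ gains by moving from $u_j$ to $s$. Hence $\varphi$ is satisfiable if and only if some rational play ends in $e$.

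Taking $T_0=\{e\}$ shows that CNS is NP-hard. Since player 0 owns no vertex, taking $T_0=\{s\}$ shows that NCNV and UNCNV are coNP-hard. ∎
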